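# Stroboscopic solitons beyond all orders: nonexistence, optimal profile and radiation rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goussev *et al.* found approximate "stroboscopic solitons" of the Schrödinger equation with a periodically kicked cubic nonlinearity, and asked whether exact ones exist. We prove that for a small kicking parameter $\epsilon$ no exact solution resembles their wave packet. The smallest achievable error per period has order exactly $\exp(-2\pi^{3/2}/\sqrt\epsilon)$. We construct a normalized profile that attains it, and give its expansion to all orders. This profile survives for exponentially long times, while emitting radiation at the rate $16\pi^{7/2}\Theta^2\epsilon^{-3/2}\exp(-4\pi^{3/2}/\sqrt\epsilon)$. We prove that the Stokes constant $\Theta$ lies between $0.25$ and $0.30$.

## I. Introduction

An attractive nonlinearity can hold a quantum wave packet together even if it acts only in short periodic pulses. Goussev *et al.* [1] derived the shape of such a packet to first order in the kicking parameter $\epsilon$ and observed numerically that it is robust. They left open the existence, form and stability of exactly periodic packets. Driben and Malomed [2] had simulated the same alternation of dispersion and nonlinearity for optical fibers.

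Two lines of work bear on these questions. The first concerns radiation. Periodically perturbed solitons emit resonant sidebands [3], and the resulting losses have been calculated by formal asymptotics for dispersion-managed fibers [4]. Exponentially small radiation can forbid localized solutions, as Segur and Kruskal argued for breathers [5]. Gomide *et al.* [6] proved this for single-bump Klein–Gordon breathers, provided that a Stokes constant is nonzero, and showed that it is nonzero for generic nonlinearities.

The second line concerns averaging and splitting methods. Exponential averaging gives upper bounds on the effect of rapid forcing [7]. Bambusi, Faou and Grébert [8] proved existence of solitons, and their stability for polynomially long times, for a split-step scheme on a spatial grid. Their step-size condition removes the resonances that are unavoidable in the kicked problem.

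In this paper we keep all resonances. We determine the best possible stroboscopic soliton (Theorem 1), rule out an exact one (Theorem 2), and obtain its long-time behavior and emission rate (Theorem 3). We know of no earlier proof of these statements. No simulations are used, and the few numerical constants come from three steps of an explicit recursion.

## II. Problem formulation

In the units of Ref. [1], the wave function obeys

$$i\partial_t\Psi=-\tfrac12\partial_x^2\Psi-\epsilon\sum_n\delta(t-n\epsilon)|\Psi|^2\Psi,\qquad \|\Psi\|=1, \tag{1}$$

where $\|\cdot\|$ is the $L^2(\mathbb R)$ norm. One period consists of the free flight $U_0=e^{i\epsilon\partial_x^2/2}$ followed by the kick $Kf=fe^{i\epsilon|f|^2}$. A stroboscopic soliton of frequency $\alpha$ solves

$$U_0\phi=\phi\, e^{i\epsilon(\alpha-|\phi|^2)}. \tag{2}$$

Moving solitons reduce to this case by a Galilean boost. We measure the error in Eq. (2) by

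$$\Delta(\phi,\alpha)=\big\|U_0\phi-\phi e^{i\epsilon(\alpha-|\phi|^2)}\big\|_\Sigma,\qquad \|f\|_\Sigma=\|f\|_{H^1}+\|xf\|_{H^1}.$$

Up to normalization, the result of Ref. [1] is $\phi\simeq\phi_0+\frac{i\epsilon}2\phi_0^3$ with $\phi_0=\frac12\operatorname{sech}\frac x2$ and $\alpha=\frac18$. It has $\Delta=O(\epsilon^3)$.

Equation (2) is invariant under

$$\phi\to\lambda\phi(\lambda x),\qquad \epsilon\to\epsilon/\lambda^2,\qquad\alpha\to\lambda^2\alpha, \tag{3}$$

which multiplies $\|\phi\|^2$ by $\lambda$. We therefore fix $\alpha=\frac18$ and restore the normalization afterwards.

We write $f(x)=\int\hat f(k)e^{ikx}dk$, so that $\hat\phi_0=1/(2\cosh\pi k)$. We set $\langle k\rangle=1+|k|$ and $|\hat f|_*=|\hat f|+|\partial_k\hat f|$, and we identify functions of $k$ with Fourier multipliers. Constants $C,c>0$ do not depend on $\epsilon$. Let

$$A=\tfrac18+\tfrac12k^2,\qquad p=\sqrt{4\pi/\epsilon-1/4},\qquad h=p^2e^{-\pi p}.$$

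The momentum $p$ is the first resonance, $\epsilon A(p)=2\pi$. With the phase $e^{i\alpha t}$ removed, the state $u$ just before a kick evolves by

$$T(u)=e^{-i\epsilon A}\,[u+i\epsilon J(u)],\qquad J(u)=(Ku-u)/(i\epsilon).$$

Equation (2) says that $T(u)=u$ for $u=K^{-1}\phi$.

## III. Asymptotic analysis

We first pass to a real equation, using the Cayley transform known from the kicked rotor [9]. Define $g(y)$ near zero by $y=2\arctan(g)/(1+g^2)$. For real $a(x)$, put

$$N(a)=\frac2\epsilon\,a\,g(\epsilon a^2)=\sum_{j\ge0}c_j\epsilon^{2j}a^{4j+3},\qquad c_0=1,$$

$$u_*=a-\tfrac{i\epsilon}2N(a),\qquad \phi_*=a+\tfrac{i\epsilon}2N(a).$$

Since $\epsilon|u_*|^2=2\arctan g$, we have $Ku_*=\phi_*$. Hence

$$T(u_*)=u_*+i\epsilon e^{-i\epsilon A}\rho,\qquad \rho=e^{i\epsilon A/2}\Big[\cos\tfrac{\epsilon A}2\,N(a)-\tfrac2\epsilon\sin\tfrac{\epsilon A}2\,a\Big]. \tag{4}$$

Setting $\rho=0$ requires division by a symbol that vanishes at $k=\pm p$. We instead fix a smooth step function $\chi$ of $p-|k|$, equal to $1$ for $|k|\le p-2$ and to $0$ for $|k|\ge p-1$, and solve

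$$\hat a=m\hat N,\qquad m=\chi\,\tfrac\epsilon2\cot\tfrac{\epsilon A}2 . \tag{5}$$

Here $\hat N$ is the transform of $N(a)$. The residual is then

$$\hat\rho=\tfrac12(1+e^{i\epsilon A})(1-\chi)\hat N. \tag{6}$$

To find $\hat\rho(p)$ we follow the wavenumber-domain idea of Akylas and Yang [10] and write $\hat a(p\kappa)\simeq e^{-\pi p\kappa}F(\kappa)$. Let $\star$ denote convolution on $[0,\kappa]$. The limiting problem is

$$F=\pi\kappa^2\cot(\pi\kappa^2)\,H,\qquad H=\frac2{\kappa^2}\sum_{j\ge0}c_j(4\pi)^{2j}F^{\star(4j+3)},\qquad F(0)=1. \tag{7}$$

**Proposition 1** (Appendix A). *Equation (7) has a power-series solution in $\kappa^4$ with $|F|\le C/(1-\kappa)$ on $[0,1)$. The constant $\Theta=H(1)$ satisfies $0.25<\Theta<0.30$.*

**Proposition 2** (Appendix B). *For small $\epsilon$, Eq. (5) has a real even solution $a\in H^1$, continuous in $\epsilon$, with the following properties.*

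*(i) It has an asymptotic expansion $a\sim\sum_j\epsilon^{2j}a_j$ in $H^1$. The $a_j$ are odd polynomials in $\phi_0$, with $a_0=\phi_0$ and*

$$a_1=\tfrac1{144}\phi_0+\tfrac5{72}\phi_0^3-\tfrac{43}{72}\phi_0^5.$$

*(ii) With $s(k)=p/\langle p-|k|\rangle$,*

$$|\hat a|_*\le Cs\,e^{-\pi|k|}\quad(|k|\le p),\qquad |\hat N|_*\le Ch\,e^{-3(|k|-p)}\quad(|k|\ge p-2).$$

*(iii) $\hat\rho(p)=\hat N(p)=\big(\tfrac12\Theta+o(1)\big)h$ as $\epsilon\to0$.*

Using $\int\phi_0^4=\frac16$ and $\int\phi_0^6=\frac1{30}$, we find $\|\phi_*\|^2=1+\epsilon^2/180+O(\epsilon^4)$. We normalize by Eq. (3) with $\lambda=\|\phi_*\|^{-2}$. By continuity, every small $\epsilon$ arises in this way. Equations (4) and (6) and part (ii) give $\Delta\le C\epsilon h\le Ce^{-\pi p}$, which proves the first result.

**Theorem 1.** *For small $\epsilon$ there are a normalized even function $\Phi_\epsilon$ and a frequency $\alpha_\epsilon$ with*

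$$\Delta(\Phi_\epsilon,\alpha_\epsilon)\le C\exp(-2\pi^{3/2}/\sqrt\epsilon).$$

*Both have asymptotic expansions to all orders. In $H^1$,*

$$\Phi_\epsilon=\phi_0+\frac{i\epsilon}2\phi_0^3+\epsilon^2\Big(\frac{\phi_0}{720}-\frac{x\phi_0'}{180}+\frac{5\phi_0^3}{72}-\frac{43\phi_0^5}{72}\Big)+O(\epsilon^3),$$

*and $\alpha_\epsilon=\frac18-\frac{\epsilon^2}{720}+O(\epsilon^4)$.*

The two constants left undetermined in Ref. [1] multiply $\phi_0'$ and $i\phi_0$. They are a translation and a global phase, so no higher order fixes them.

The remaining error cannot be removed.

**Theorem 2** (Appendix C). *Given $M,\delta>0$, there are $\epsilon_0,c>0$ such that the following holds for $\epsilon<\epsilon_0$. Let $\phi$ be any complex function with*

$$\|\phi\|=1,\qquad\|\phi'\|\le M,\qquad\max|\phi|\ge\tfrac14+\delta.$$

*Then $\phi$ does not solve Eq. (2) for any real $\alpha$. Moreover, if $|\alpha-\frac18|\le M\sqrt\epsilon$, then*

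$$\Delta(\phi,\alpha)\ge c\exp(-2\pi^{3/2}/\sqrt\epsilon).$$

The theorem assumes neither symmetry nor a decay rate. Since $\max\phi_0=\frac12$, it covers every packet of bounded kinetic energy that is more than half as tall as $\phi_0$. It also shows that Theorem 1 is optimal up to a constant factor.

## IV. Long-time dynamics

A small error per period does not by itself give a long lifetime. An instability could amplify it, and the resonances prevent a direct energy argument. We control slow waves by a conserved quadratic form, and fast waves by the fact that they leave the soliton quickly.

**Theorem 3** (Appendix D). *There is $c>0$ such that, for small $\epsilon$, the solution of Eq. (1) with $\Psi(\cdot,0^+)=\Phi_\epsilon$ satisfies*

$$\|\Psi(\cdot,t^+)-e^{i\alpha_\epsilon t}\Phi_\epsilon\|_{H^1}\le e^{-10/\sqrt\epsilon}\qquad\text{for all } t=n\epsilon\in[0,e^{c/\sqrt\epsilon}].$$

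*Let $\mathcal P(t)$ be the probability of a momentum $|k|\ge2\sqrt{\pi/\epsilon}-\frac12$ just before the kick at time $t$. As $\epsilon\to0$, uniformly for $1\le t\le e^{c/\sqrt\epsilon}$,*

$$\mathcal P(t)=(1+o(1))\,\Gamma t,\qquad \Gamma=16\pi^{7/2}\,\Theta^2\,\epsilon^{-3/2}\exp(-4\pi^{3/2}/\sqrt\epsilon). \tag{8}$$

In particular, the fidelity studied in Ref. [1] stays within $e^{-20/\sqrt\epsilon}$ of unity at these times.

A golden-rule calculation based on $\phi_0$ alone replaces $\hat N(p)$ by $\widehat{\phi_0^3}(p)\simeq h/2$, which amounts to $\Theta=1$. It therefore overestimates the rate by a factor between 11 and 16, even as $\epsilon\to0$. At the value $\epsilon\simeq0.072$ proposed in Ref. [1] for lithium atoms, formula (8) gives $\Gamma$ of order $10^{-33}$. This is consistent with the robustness reported there.

## V. Conclusion

Weak periodic kicking cannot stop the spreading of a soliton-shaped packet exactly. It does so up to an exponentially small error, whose order we have determined, and the optimal packet leaks at the rate (8).

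Several questions remain open. Theorem 2 does not exclude large $\epsilon$, unbounded kinetic energy, or lower profiles such as a pair of humps of height $\frac14$. Theorem 3 concerns the prepared state $\Phi_\epsilon$ rather than general perturbations of it, and its time window is shorter than $1/\Gamma$. We have not computed the thresholds on $\epsilon$.

## Appendix A: Derivation of Proposition 1

The equation for $g$ reads $g=\frac y2\Upsilon(g)$, with $\Upsilon=(1+g^2)g/\arctan g$. On $|g|=\frac12$ we have $|\arctan(g)/g|\ge2-\ln3$, so $|\Upsilon|<\sqrt2$. By Rouché's theorem, $g$ is analytic with $|g|<\frac12$ for $|y|\le2^{-1/2}$. Cauchy's estimate and series inversion give

$$|c_j|\le2^{j+1/2},\qquad c_1=\tfrac13,\quad c_2=\tfrac{19}{80},\quad c_3=\tfrac{271}{1260}.$$

Put $\gamma_j=(16\pi^2)^jc_j$, so that $|\gamma_j|\le\sqrt2\cdot316^j$. Write $F=\sum F_n\kappa^{4n}$ and $H=\sum H_n\kappa^{4n}$, with $F_0=H_0=1$. Let

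$$B(z)=\sum_{l\ge1}(4l)!\,F_lz^l,\qquad \ell_n=(4n+1)(4n+2).$$

The Taylor series of the cotangent and the Laplace transform turn Eq. (7) into

$$F_n=H_n-2\sum_{l<n}\zeta(2n-2l)H_l,\qquad H_n=\frac{6F_n+\vartheta_n}{\ell_n}\qquad(n\ge1), \tag{A1}$$

$$\vartheta_n=\frac2{(4n)!}[z^n]\Big\{3B^2+B^3+\sum_{j\ge1}\gamma_jz^j(1+B)^{4j+3}\Big\}.$$

Here $[z^n]$ extracts a coefficient, and $\vartheta_n$ involves only $F_1,\dots,F_{n-1}$. The first three steps give, to five decimals:

| $n$ | $\vartheta_n$ | $F_n$ | $H_n$ |
|---|---|---|---|
| 1 | $4.38649$ | $-3.92956$ | $-0.63970$ |
| 2 | $-0.10637$ | $-0.06569$ | $-0.00556$ |
| 3 | $0.01761$ | $-0.65311$ | $-0.02143$ |

Thus $H_0+\dots+H_3=0.33331$. We prove by induction that

$$|\vartheta_n|\le0.4,\qquad-0.7\le F_n\le-0.45\qquad(n\ge3). \tag{A2}$$

Let $n\ge4$, and assume (A2) for the smaller indices.

**Bound on $\vartheta_n$.** Put $z_n=((4n)!)^{-1/n}$. The sequence $n^3z_n$ decreases for $n\ge3$. Indeed, let $L_r=\ln(r!)/r$. Stirling's bound $r!\le e\,r^{r+1/2}e^{-r}$ gives, for $r\ge12$,

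$$L_{r+1}-L_r=\frac{\ln(r+1)-L_r}{r+1}\ge\frac{0.813}{r+1}\ge\frac34\ln\Big(1+\frac1r\Big).$$

Hence $z_n\le z_4<1/2138$. For $3\le l<n$ we also get

$$(4l)!\,z_n^l\le(l/n)^{3l}\le\big(1+\tfrac{n-l}3\big)^{-9}.$$

Since $\sum_{i\ge1}(1+i/3)^{-9}<0.09$, it follows that

$$b:=\sum_{l=1}^{n-1}(4l)!\,|F_l|z_n^l\le\frac{94.4}{2138}+\frac{2650}{2138^2}+0.7\cdot0.09<0.11.$$

A coefficient of a series is bounded by evaluating a majorant series. Evaluating at $z_n$, and omitting the term $\gamma_1z$, which does not contribute to $z^n$, we obtain

$$\tfrac12|\vartheta_n|\le3b^2+b^3+\gamma_1z_n\big[(1+b)^7-1\big]+\sqrt2\sum_{j\ge2}(316z_n)^j(1+b)^{4j+3}.$$

The right side is below $0.038+0.027+0.126<0.2$.

**Bound on $F_n$.** For $4\le l<n$, (A1) and (A2) give $-4.6\le\ell_lH_l\le-2.3$. Also

$$\sum_{l\ge4}\frac1{\ell_l}=\frac\pi8+\frac{\ln2}4-\frac12-\frac1{30}-\frac1{90}-\frac1{182}=0.01604\ldots$$

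So $\sum_{l<n}H_l\in[0.259,0.3334]$. Now write

$$F_n-H_n=-2\sum_{l<n}H_l-2\sum_{l<n}\big[\zeta(2n-2l)-1\big]H_l .$$

We have $H_l<0$ for $l\ge1$, $|H_l|<0.0215$ for $l\ge2$, and $\sum_{i\ge1}[\zeta(2i)-1]=\frac34$. The last term therefore lies between

$$-2[\zeta(8)-1]>-0.009\qquad\text{and}\qquad1.28\,[\zeta(6)-1]+1.5\cdot0.0215<0.055.$$

Hence $F_n-H_n\in[-0.676,-0.463]$. Since $(1-6/\ell_n)F_n=F_n-H_n+\vartheta_n/\ell_n$ and $\ell_n\ge306$, (A2) follows.

The $F_n$ are bounded, so $\sum|F_n|\kappa^{4n}\le C/(1-\kappa)$. This majorant is integrable in the convolutions of Eq. (7) even at $\kappa=1$, which justifies termwise integration. Finally,

$$\Theta=\sum_nH_n\in[0.259,\,0.297].\qquad\blacksquare$$

## Appendix B: Derivation of Proposition 2

Write $S=\phi_0$, so that $AS=S^3$. The formula $Am=\chi\,y\cot y$, with $y=\epsilon A/2$, gives

$$|Am-1|_*\le C(\langle k\rangle/p)^4s,\qquad |m|_*\le Cs/\langle k\rangle^2\qquad(|k|\le p). \tag{B1}$$

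In particular, $|m-1/A|_*\le C/p$ for all $k$.

### 1. Existence and expansion

Let $Y$ be the Banach algebra of real even functions with $\hat f\in C^1$ and finite norm $\sup\langle k\rangle^2|\hat f|_*$. The operator $3A^{-1}S^2$ is compact on $Y$. The kernel of $L_+=A-3S^2$ is spanned by the odd function $S'$, so $1-3A^{-1}S^2$ is invertible on $Y$.

By (B1), $\|(m-1/A)S^3\|_Y=O(\epsilon^2)$. The contraction principle gives a solution $a=S+d_*$ of Eq. (5), continuous in $\epsilon$, with $\|d_*\|_Y=O(\epsilon^2)$.

For odd $r$,

$$L_+S^r=-\tfrac18(r^2-1)S^r+\big[\tfrac12r(r+1)-3\big]S^{r+2}.$$

The last coefficient never vanishes. Thus $L_+$ maps the odd polynomials in $S$ bijectively onto those divisible by $S^3$.

Expanding $\frac2\epsilon\tan(\frac{\epsilon A}2)a=N(a)$ in $\epsilon^2$ produces only right sides of this type, so it determines every $a_j$. The first equation is

$$L_+a_1=\tfrac13S^7-\tfrac1{12}A^3S=-\tfrac1{12}S^3+2S^5-\tfrac{43}6S^7,$$

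which gives the stated $a_1$. The sum up to $j=r$ solves Eq. (5) with error $O(\epsilon^{2r+2})$ in $Y$. The same contraction estimate then proves (i).

### 2. A convolution bound

Let $E_\sigma=e^{-\sigma|k|}$ with $3\le\sigma\le\pi$, and let $E=E_\pi$. For momenta $k_i$ with sum $k$, define the excess $\xi=\sum|k_i|-|k|\ge0$.

With $r$ factors, the set $\{\xi\le t\}$ has volume at most $[2(|k|+t)]^{r-1}/(r-1)!$. Integrating against $e^{-t}dt$ gives

$$E_\sigma^{*r}\le2^{r-1}E_\sigma\sum_{l<r}|k|^l/l!.$$

Recall that $\epsilon^2\le Cp^{-4}$. Summing first over $j$, we obtain for fixed $C_0$ and $r$

$$\sum_{j\ge1}(C_0\epsilon^2)^jE_\sigma^{*(4j+r)}\le C\langle k\rangle^{r-1}(\langle k\rangle/p)^4e^{C|k|/p}E_\sigma. \tag{B2}$$

We also use $E*E\le\langle k\rangle E$.

### 3. The pointwise bound

We choose, in this order, $\delta$ small, $R$ large, $\eta$ small, $\Lambda$ large and $\epsilon$ small. In this step, $C$ is independent of these choices. Put $\sigma=\pi-\Lambda/p$ and

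$$D=\eta WE_\sigma,\qquad W=\begin{cases}(\langle k\rangle/p)^2s(k),&|k|\le p,\\ 1,&|k|>p.\end{cases}$$

We claim that $|\hat d_*|_*\le D$.

Let $\theta$ be a smooth even cutoff, equal to $1$ on $|k|\le R$ and $0$ on $|k|\ge2R$, with $|\theta'|\le C/R$. The function $d_*$ is a fixed point of

$$\hat d\mapsto\theta\hat d_*+(1-\theta)\Big\{m\big[N(S+d)-S^3\big]^\wedge+(Am-1)\hat S\Big\}. \tag{B3}$$

This map is a contraction of the unit ball of $Y$, because $|(1-\theta)m|_*\le C(R^{-2}+p^{-1})$. It therefore suffices to show that it preserves the bound $|\hat d|_*\le D$.

The term $\theta\hat d_*$ is $O(p^{-4})=o(D)$ on its support. For $|k|>p$ the image is $-\hat S$, and $|\hat S|_*\le Ce^{-\Lambda}E_\sigma\le D$.

Now let $R\le|k|\le p$. By (B1) and (B2), the terms in braces that do not contain $d$ are bounded by

$$C(\langle k\rangle/p)^4sE\le CD/(\eta\Lambda^2). \tag{B4}$$

In the other terms, we let the $k$ derivative of each convolution fall on a factor $\hat d$. Split $D=D_1+D_2$, where $D_2$ is the part on $\frac34p\le|k|\le p$. Then $D_1\le C\eta E_\sigma$.

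Terms with at least two factors $D_2$ sum to $O(p^2e^{-9p/2})=o(D)$. The remaining terms are bounded by $q*D$, where

$$q=\sum_j(4j+3)|c_j|\epsilon^{2j}(E+D_1)^{*(4j+2)}.$$

By (B2),

$$q\le\langle k\rangle\Big\{\big[3+C(\langle k\rangle/p)^4e^{C|k|/p}\big]E+C\eta\,e^{C|k|/p}E_\sigma\Big\}.$$

Take $k>0$. In the integral $\int q(k-k')D(k')\,dk'$ the excess is $\xi=2\operatorname{dist}(k',[0,k])$, and

$$E_\sigma(k-k')E_\sigma(k')=E_\sigma(k)e^{-\sigma\xi}.$$

*Case $R\le k\le\delta p$.* Use $s(k')\le s(k)$ on $[0,k]$, together with

$$\int_0^k\langle k-k'\rangle\langle k'\rangle^2dk'=\tfrac1{12}k^4\,[1+O(1/R)].$$

This interval contributes at most $[\frac14+C(\delta+\eta+1/R)]k^2D$. Outside it, $W(k')\le C\langle\xi\rangle^3W(k)$, so the contribution is at most $CkD$. Since $|m|_*\le2k^{-2}[1+C(\delta+1/R)]$ here,

$$|m|_*\,(q*D)\le\big[\tfrac12+C(\delta+\eta+1/R)\big]D. \tag{B5}$$

*Case $\delta p\le k\le p$.* The identity $|k-k'|=k-|k'|+\xi$ gives $\langle k-k'\rangle W(k')\le Cp\langle\xi\rangle$. Therefore

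$$q*D\le C\eta pE_\sigma\int\big(e^{-\Lambda|k-k'|/p}+\eta\big)e^{-2\xi}dk'\le C\eta p^2(\Lambda^{-1}+\eta)E_\sigma .$$

By (B1),

$$|m|_*\,(q*D)\le C\delta^{-4}(\Lambda^{-1}+\eta)D. \tag{B6}$$

With our order of choices, (B4)–(B6) bound the braces in (B3) by $\frac34D$. Since $|1-\theta|_*\le1+C/R$, the claim follows.

We now fix the parameters. The claim gives the first bound in (ii), and also

$$|\hat a-\hat S|\le C(\langle k\rangle/p)^2E\qquad(|k|\le p/2). \tag{B7}$$

To bound $\hat N$, split the majorant $sE$ of $\hat a$ at $|k|=\frac34p$ again. Estimating with the weight $e^{3|k|}$, the terms with at least two outer factors are bounded by

$$Cp^2e^{-3|k|}e^{-3(\pi-3)p/2}. \tag{B8}$$

For the others, let $k_+=\max(|k|-p,0)$. We use (B2) and $s(k')\langle k-k'\rangle\le p\langle\xi\rangle\langle k_+\rangle$. For $|k|\ge p-2$ these terms are at most $Cp^2\langle k_+\rangle e^{C|k|/p}E$. This proves (ii).

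### 4. The limit

Put $F_\epsilon(\kappa)=e^{\pi p|\kappa|}\hat a(p\kappa)$. For $0<\kappa\le1$, with $\xi=\sum|\kappa_i|-\kappa$,

$$p^{-2}e^{\pi p\kappa}\hat N(p\kappa)=\sum_jc_j(\epsilon p^2)^{2j}\int_{\sum\kappa_i=\kappa}e^{-\pi p\xi}\prod_{i=1}^{4j+3}F_\epsilon(\kappa_i).$$

Configurations with two $|\kappa_i|\ge\frac34$ contribute $o(1)$, by (B8). In the rest, let $i_0$ label the largest $|\kappa_i|$. Then

$$s(p\kappa_{i_0})\le\frac{1+p\xi}{\sum_{i\ne i_0}|\kappa_i|}.$$

The integrand is thus dominated by $C^{j+1}/\sum_{i\ne i_0}|\kappa_i|$. This is integrable, because the domain is bounded and has dimension at least two. The series in $j$ converges uniformly, by (B2) with a larger $C_0$. By dominated convergence, the region $\xi>0$ contributes $o(1)$, so

$$p^{-2}e^{\pi p\kappa}\hat N(p\kappa)=\sum_jc_j(\epsilon p^2)^{2j}F_\epsilon^{\star(4j+3)}(\kappa)+o(1). \tag{B9}$$

Moreover, $\epsilon p^2\to4\pi$, and $p^2m(p\kappa)\to2\pi\cot\pi\kappa^2$ for $0<\kappa<1$.

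Along any sequence $\epsilon\to0$, let $Z=\limsup|F_\epsilon-F|$. By (B7), $Z\le C\kappa^2$ near zero. Subtracting Eq. (7) and applying Fatou's lemma on $(0,\kappa_0]$, with $\kappa_0<1$, gives

$$Z(\kappa)\le2\pi|\cot\pi\kappa^2|\,(3+C\kappa)\int_0^\kappa(\kappa-\kappa')Z(\kappa')\,d\kappa'.$$

On a short interval $(0,\kappa_1]$, this bounds $\sup Z/\kappa^2$ by $\frac12+C\kappa_1$ times itself. So $Z=0$ there, and Gronwall's inequality gives $Z=0$ on $(0,1)$. Dominated convergence in (B9) at $\kappa=1$ proves (iii). $\blacksquare$

## Appendix C: Derivation of Theorem 2

### 1. Resolvent bounds

Let $\Pi_j$ be the multiplier $\psi(k-j)$, where $\psi$ is smooth, supported in $(-1,1)$, and $\sum_j\psi(k-j)=1$. For $0<\operatorname{Im}\Omega\le1$, define

$$G_\Omega=\frac{i\epsilon}{e^{i\epsilon(A-\Omega)}-1}=-\frac{i\epsilon}2+\sum_{l\in\mathbb Z}\frac1{A-\Omega-2\pi l/\epsilon},$$

where the sum is symmetric. We claim that, uniformly in $\Omega$,

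$$\|\Pi_jG_\Omega\|_{L^1\to L^\infty}\le C(|j|^{-1}+\epsilon)\qquad(|j|\ge8), \tag{C1}$$

$$\|\Pi_j[G_\Omega-(A-\Omega)^{-1}]\|_{L^1\to L^\infty}\le C/p\qquad(\operatorname{Re}\Omega=0,\ \text{all }j). \tag{C2}$$

Each term of the sum has the form $2/[(k-\beta)(k+\beta)]$, with $\beta$ nonreal and $j\operatorname{Re}\beta\ge0$. The inverse transform of $1/(k-\beta)$ is bounded by $2\pi$. If $|j|+|\beta|\ge8$, the inverse transform of $\psi(k-j)/(k+\beta)$ has $L^1$ norm at most $C/(|j|+|\beta|)$. Each term therefore contributes at most $C/(|j|+|\beta|)$.

Let $l_0$ be the integer nearest to $\epsilon[A(j)-\operatorname{Re}\Omega]/2\pi$. Apply the preceding bound to the $O(1+\epsilon|j|)$ terms with $|l-l_0|\le3+\epsilon|j|$. The other terms, paired symmetrically about $l_0$, sum to $O(\epsilon)$ on the support of $\psi(k-j)$. This proves (C1). For (C2), note that $|\beta|\ge p/2$ when $l\ne0$, and that the term $l=0$ is $O(\epsilon)$ whenever it belongs to the second group.

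We use the modulation norms [11]

$$\|f\|_{[r]}=\sum_j\|\Pi_jf\|_{L^r},\qquad r=1,2,\infty.$$

They are translation invariant. They obey Hölder's inequality up to a constant, since a product of two blocks meets boundedly many blocks. Blockwise estimates also give

$$\|f\|_{[\infty]}\le C\|f\|_{[2]}\le C\|f\|_{H^1},\qquad\|f\|_{[1]}\le C\|f\|_\Sigma,$$

and show that $e^{\pm i\epsilon A}$ and $A^{-1}$ are uniformly bounded in these norms. A bounded sequence in $H^1$ that tends to zero uniformly also tends to zero in $\|\cdot\|_{[\infty]}$.

### 2. Reduction to one hump

Suppose that the theorem fails along a sequence $\epsilon\to0$. Then either $\Delta=0$, in which case we may take $|\alpha|\le\pi/\epsilon$, or $\alpha=\frac18+O(\sqrt\epsilon)$ and $\Delta=o(e^{-2\pi^{3/2}/\sqrt\epsilon})$.

The functions $u=K^{-1}\phi$ are bounded in $H^1$ and satisfy

$$(e^{i\epsilon\alpha}U_0^{-1}-1)u=i\epsilon\,[J(u)-r],\qquad\|r\|\le\Delta/\epsilon\to0.$$

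Translate the maximum of $|u|$ to the origin. A subsequence converges weakly in $H^1$, and locally uniformly, to some $u_\infty\ne0$.

Testing the equation against a Schwartz function shows that $(e^{i\epsilon\alpha}-1)/(i\epsilon)$ converges. Hence $\alpha$ has a finite limit $\alpha_\infty$, and

$$-\tfrac12u_\infty''+\alpha_\infty u_\infty=|u_\infty|^2u_\infty .$$

Up to a phase, $u_\infty=\eta\operatorname{sech}\eta x$ with $\eta^2=2\alpha_\infty$ and $\eta\ge\frac14+\delta$. Thus $\|u_\infty\|^2=2\eta>\frac12$.

The convergence is uniform on $\mathbb R$. Otherwise, translations tending to infinity would give a second nonzero limit with the same $\alpha_\infty$. Then $\|u\|^2\ge4\eta-o(1)>1$, which is impossible.

We now use Eq. (3) to set $\alpha=\frac18$, dropping the normalization. In the second case this changes $p$ by $O(1)$. In both cases we obtain

$$\|u\|_{H^1}\le C,\qquad\|u-S\|_{[\infty]}\to0,\qquad\|r\|_{[1]}=o(h).$$

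### 3. The obstruction

Let $\langle f,g\rangle=\operatorname{Re}\int\bar fg$. By the implicit function theorem, a small translation and phase rotation of $u$ make $w=u-u_*$ orthogonal to $S'$ and $iS$. Subtracting Eq. (4) gives

$$(e^{i\epsilon A}-1)w=i\epsilon f,\qquad f=J(u)-J(u_*)+\rho-r. \tag{C3}$$

Let $V_0w=2S^2w+S^2\bar w$. Expanding $J$ in its power series and using Hölder's inequality, we find

$$\|J(u)-J(u_*)\|_{[1]}\le C\|w\|_{[\infty]},$$

$$\|J(u)-J(u_*)-V_0w\|_{[\infty]}=o(1)\|w\|_{[\infty]}.$$

Proposition 2(ii) gives $\|\rho\|_{[1]}\le Ch$ and $\|A^{-1}\rho\|_{[\infty]}\le Ch/p$.

Since $w\in L^2$, (C3) and dominated convergence give $G_{i\gamma}f\to w$ in $L^2$ as $\gamma\downarrow0$. By (C2), $\|w-A^{-1}f\|_{[\infty]}\le C\|f\|_{[1]}/p$. Therefore

$$\|(1-A^{-1}V_0)w\|_{[\infty]}\le o(1)\|w\|_{[\infty]}+o(h).$$

The real-linear operator $A^{-1}V_0$ is compact in this norm. The kernel of $1-A^{-1}V_0$ is spanned by $S'$ and $iS$ [12]. So this operator is bounded below on the functions orthogonal to them, and $\|w\|_{[\infty]}=o(h)$. Consequently $\|f-\rho\|_{L^1}=o(h)$.

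Finally, $\hat f$ is continuous, and $e^{i\epsilon A}-1$ has a simple zero at $k=p$. Since $\hat w\in L^2$, (C3) forces $\hat f(p)=0$. Hence $\hat\rho(p)=o(h)$, which contradicts Propositions 1 and 2(iii). $\blacksquare$

## Appendix D: Derivation of Theorem 3

We work with $\alpha=\frac18$. The rescaling (3), with $\lambda=1+O(\epsilon^2)$, affects neither conclusion. Put $w_n=T^n(u_*)-u_*$. Then $w_0=0$ and

$$w_{n+1}=Lw_n+i\epsilon e^{-i\epsilon A}[\rho+\mathcal R(w_n)],\qquad L=e^{-i\epsilon A}(1+i\epsilon V). \tag{D1}$$

Here $Vw=V_1w+V_2\bar w$ is the derivative of $J$ at $u_*$, and $\mathcal R$ is the nonlinear remainder.

By Proposition 2(ii), $a$ is analytic and bounded by $C/\langle x\rangle$ for $|\operatorname{Im}x|\le\frac52$. Hence $V_1$, $V_2$ and their derivatives are $O(\langle x\rangle^{-2})$ for $|\operatorname{Im}x|\le2$.

For $0<\sigma\le1$, let $\|w\|_\sigma=\|\langle k\rangle e^{\sigma|k|}\hat w\|_{L^2}$. This is an algebra norm up to a constant, so $\|\mathcal R(w)\|_\sigma\le C\|w\|_\sigma^2$ for small $w$.

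### 1. Fast waves

We need a discrete form of Kato smoothing [13]. For sequences on a finite range of $n$, put

$$\|f\|_\pm^2=\epsilon\sum_n\|\langle x\rangle^{\pm1}f_n\|^2.$$

Let $v_{n+1}=e^{-i\epsilon A}(v_n+i\epsilon f_n)$, where $v_0$ and all $f_n$ have momenta $|k|\ge R\ge20$. With $\nu=R^{-1}+\epsilon$,

$$\|v\|_-\le C\big(\sqrt\nu\,\|v_0\|+\nu\|f\|_+\big),\qquad\|v_n\|\le\|v_0\|+C\sqrt\nu\,\|f\|_+ . \tag{D2}$$

To see this, combine (C1) with $\sum_j\|\Pi_jf\|_{L^1}^2\le C\|\langle x\rangle f\|^2$. For such momenta this gives

$$\|\langle x\rangle^{-1}G_\Omega f\|\le C\nu\|\langle x\rangle f\|.$$

If $v_0=0$, then $\sum e^{in\epsilon\Omega}v_n=G_\Omega\sum e^{in\epsilon\Omega}f_n$. Parseval's identity, with $\operatorname{Im}\Omega\downarrow0$, yields $\|v\|_-\le C\nu\|f\|_+$.

Next, expand $\|\epsilon\sum e^{in\epsilon A}f_n\|^2$. The diagonal terms are at most $\epsilon\|f\|_+^2$, and the others are at most $2\|f\|_+\|v\|_-$. This proves the second bound in (D2). Its dual, with a smooth cutoff to $|k|\ge R/2$, gives the $v_0$ term in the first bound.

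Let $P=1-\theta$, with $\theta$ a cutoff as in Appendix B. Consider

$$z_{n+1}=e^{-i\epsilon A}\,[z_n+i\epsilon P(Vz_n+f_n)], \tag{D3}$$

where $z_0$ has momenta $|k|\ge R$. We have $\|PVz\|_+\le C\|z\|_-$. For a large fixed $R$, this term can be absorbed in (D2), giving

$$\|z_n\|\le C(\|z_0\|+\|f\|_+). \tag{D4}$$

The four functions $z(x\pm i\sigma)$ and $z'(x\pm i\sigma)$ obey a system of the same form, again with potentials $O(\langle x\rangle^{-2})$. Their joint $L^2$ norm is equivalent to $\|z\|_\sigma$. Thus (D4) also holds for this system.

### 2. Linear stability

Fix $\sigma=\frac1{10}$ and a small $\delta\le\frac12$. Put $\tau=e^{-\delta p/20}$ and $n_*=\lfloor\tau^{-1/5}\rfloor$. We show that

$$\|L^nv\|_\sigma\le n_*^2\|v\|_\sigma\qquad(n\le n_*). \tag{D5}$$

Let $v_n=L^nv_0$ with $\|v_0\|_\sigma=1$, and let $\mu=\max_{n\le n_*}\|v_n\|$. The sequence $Pv_n$ solves (D3) with $f_n=V\theta v_n$. Since $\|\theta v_n\|_\sigma\le C\mu$, (D4) gives

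$$\|v_n\|_\sigma\le C(1+\sqrt{n_*}\,\mu). \tag{D6}$$

The kick preserves area pointwise, so $L$ preserves $\omega(v,w)=\operatorname{Im}\int\bar vw$. It therefore conserves

$$Q(v)=-\epsilon^{-1}\omega(v,Lv)=\langle v,\epsilon^{-1}\sin(\epsilon A)v\rangle-\langle e^{i\epsilon A}v,Vv\rangle .$$

This form is bounded by $C/\epsilon$ on $L^2$. We use Weinstein's coercivity estimate [12]: for all $y\in H^1$,

$$\langle y,Ay-V_0y\rangle\ge c\|y\|_{H^1}^2-C\big(\langle y,S\rangle^2+\langle y,iS\rangle^2+\langle y,S'\rangle^2\big).$$

For momenta $|k|\le\delta p$, the form $Q(y)$ differs from the left side by at most $C(\delta+\epsilon)\|y\|_{H^1}^2$. Hence, for small $\delta$ and such $y$,

$$Q(y)\ge c\|y\|^2-C\big(\langle y,u_*\rangle^2+\langle y,e_1\rangle^2+\langle y,e_2\rangle^2\big), \tag{D7}$$

where $e_1=iu_*$ and $e_2=u_*'$.

Phase and translation invariance of $T$, together with Eq. (4), give $\|Le_i-e_i\|\le\epsilon\tau$. Let $y_n$ be the component of $v_n$ orthogonal to $e_1$ and $e_2$. Invariance of $\omega$ then yields

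$$Q(y_n)=Q(v_0)+O(\tau\mu^2),\qquad|\langle y_n,u_*\rangle|=|\omega(e_1,v_n)|\le C+Cn_*\tau\mu .$$

By (D6), the part of $y_n$ with $|k|>\delta p$ has norm at most $C\tau^2(1+\sqrt{n_*}\mu)$. Applying (D7) to the remaining part gives

$$\|y_n\|^2\le C/\epsilon+Cn_*^2\tau(1+\mu)^2.$$

Also, $\|v_{n+1}-v_n\|\le C(\|y_n\|+\tau\mu)$. Summing over $n$,

$$\mu\le Cn_*\epsilon^{-1/2}+Cn_*^2\sqrt\tau\,(1+\mu).$$

Since $n_*^2\sqrt\tau\to0$, we get $\mu\le Cn_*\epsilon^{-1/2}$. Then (D6) proves (D5).

### 3. Nonlinear stability

Duhamel's formula for (D1) gives, for $n\le n_*$,

$$\|w_n\|_\sigma\le n_*^3\Big(\|\rho\|_\sigma+C\max_{l<n}\|w_l\|_\sigma^2\Big).$$

Here $\|\rho\|_\sigma\le Cp^3e^{-(\pi-0.1)p}$ and $n_*\le e^{p/200}$. By induction, $\|w_n\|_\sigma\le e^{-3p}$.

The kick is uniformly Lipschitz on bounded sets of $H^1$, and $6\sqrt\pi>10$. This proves the first assertion of Theorem 3.

### 4. The emission rate

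Let $t=n\epsilon$ be in the stated range. Now let $v_n$ be the free response,

$$v_{n+1}=e^{-i\epsilon A}(v_n+i\epsilon\rho),\qquad v_0=0.$$

The difference $Pw_n-v_n$ solves (D3) with zero initial value and source $Vv_n+V\theta w_n+\mathcal R(w_n)$. We estimate the three responses separately.

- By (D2) with $R$ replaced by $p-2$, we have $\|v\|_-\le Ch\sqrt t/p$. By (D4), the first response is $O(h\sqrt t/p)$.
- The second response is $O(\sqrt{n_*}\,e^{-3p})$ in the norm with $\sigma=1$. Its part with $|k|\ge p-1$ is therefore $O(\sqrt{n_*}\,e^{-4p})$.
- The third response is $O(n_*e^{-6p})$, by Duhamel's formula and (D4) with $f=0$.

The part of $u_*$ with $|k|\ge p-1$ has norm $O(\epsilon h)$, because $\hat a$ vanishes there. On these momenta, $T^n(u_*)$ thus equals $v_n$ up to an $L^2$ error $O(h\sqrt t/p)$.

It remains to integrate

$$|\hat v_n|^2=\epsilon^2|\hat\rho|^2\,\frac{\sin^2(n\epsilon A/2)}{\sin^2(\epsilon A/2)} .$$

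On $|k-p|\le p^{-1/2}$, Proposition 2 gives $\hat\rho=(\frac12\Theta+o(1))h$. Since $t\sqrt p\to\infty$, this interval carries almost all of one peak of the Fejér kernel. Its contribution is

$$(1+o(1))\,\frac{2\pi t}p\Big(\frac{\Theta h}2\Big)^2 .$$

The rest of $p-2\le k\le1.2p$ contributes $O(h^2p^{-3/2})$. The range $k\ge1.2p$ contributes $O(t^2h^2e^{-p})$. Both are negligible, as is the $L^2$ error above.

Including negative momenta and the factor $2\pi$ in Parseval's identity, we obtain

$$\mathcal P(t)=(1+o(1))\,2\pi^2\Theta^2p^3e^{-2\pi p}\,t.$$

Substituting $p=2\sqrt{\pi/\epsilon}+O(\sqrt\epsilon)$ gives Eq. (8). $\blacksquare$
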